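\documentclass[tightenlines,nofootinbib,preprint,aps,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\A}{{\cal A}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\U}{{\cal U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Relativistic Atomic Physics in Non-Inertial Frames: the 3+1 Splittings with Unitary Evolution of Quantum Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

A complete classification is given of the admissible 3+1 splittings of Minkowski space-time in which a quantum field evolves unitarily. It holds for the electro-magnetic field, for the Klein-Gordon field of any mass and for every conformal field theory, free or interacting, whose non-zero scaling dimensions are bounded below by a number greater than one. A unitary evolution between two Cauchy surfaces forces their conformal 3-metrics and trace-free extrinsic curvatures to coincide, so that the surfaces differ by a conformal transformation. The necessity of these conditions is proved by comparing the modular Hamiltonians of small double cones, with no use of field equations.

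Then the admissibility conditions leave only the frames obtained by translating a single, arbitrarily curved, 3-space rigidly along a time-like world-line. Therefore only the translations survive as unitary changes of 3-space inside an admissible frame.

\end{abstract}

\maketitle

Atomic clocks and atom interferometers are operated in accelerated and rotating laboratories, and their atoms are driven by light. A relativistic theory of these devices needs the quantum electro-magnetic field in non-inertial frames. The classical theory is reviewed by Lusanna in Ref.\cite{L}. There the embedding of the instantaneous 3-spaces is a gauge variable, and all admissible frames are equivalent. Particles have been quantized in a family of differentially rotating frames \cite{AL}. For fields Ref.\cite{L} leaves open the problem of finding {\it all} the 3+1 splittings with unitary evolution. It is posed again, for the massive scalar field, in Ref.\cite{CL}.
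\medskip

The known results concern linear fields. In two dimensions the evolution between arbitrary Cauchy surfaces is unitary \cite{TV1}. In higher dimensions Torre and Varadarajan \cite{TV2} showed that it is not, for a scalar field going from a flat torus to a {\it generic} surface. Helfer \cite{He} showed that the evolution along the unit normal has a self-adjoint Hamiltonian only if the extrinsic curvature vanishes. Cylindrical waves are treated in Ref.\cite{CV}. These works rest on the linear canonical transformation of the Cauchy data, which does not exist with interactions, and they do not identify the exceptional frames. One can also give up a fixed representation of the Cauchy data \cite{TV2,AA}, but this answers a different question.

For general theories the closest result is Weiner's algebraic Haag theorem \cite{We}, which compares two theories along a flat hyper-plane. From it we take the idea of requiring only that the unitary operator respect the local algebras, with no condition on the vacuum. Here we compare two curved surfaces in this way and solve the problem of Ref.\cite{L} for the fields listed in the abstract.
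\bigskip

Let us fix the framework. The signature is $(+---)$. An {\it embedding} $z(\sigma)$ maps $\mathbb{R}^3$ diffeomorphically onto a smooth space-like Cauchy surface. It has future unit normal $l$, 3-metric $h_{rs} = -\partial_r z\cdot\partial_s z$ and extrinsic curvature $K_{rs} = l\cdot\partial_r\partial_s z$, with trace-free part $K^\circ_{rs}$. A smooth family $z(\tau,\sigma)$ of embeddings is an {\it admissible 3+1 splitting} if:\hfill\break
1) the lapse is positive;\hfill\break
2) $\partial_\tau z$ is time-like (M{\o}ller condition);\hfill\break
3) each 3-space $\Sigma_\tau$ stays at bounded distance from a space-like hyper-plane whose unit normal $l_\infty$ does not depend on $\tau$.\hfill\break
Condition 3) is slightly weaker than the one in Ref.\cite{L}.
\medskip

Let $G$ be the universal covering of the connected conformal group, and $\g$ its Lie algebra of vector fields. The double cone $O$ with past tip $a$ and future tip $b$ is preserved by
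\beq
\xi_O(x) = 2\pi\,\frac{(b-x)^2\,(x-a) + (x-a)^2\,(b-x)}{(b-a)^2}\ \in\ \g .
\label{xi}
\eeq
For the double cone $O_R$ based on $\{t=0,\ |\vec x|<R\}$ this is
\beq
\xi_R = \pi\,(R\,\partial_t - R^{-1}\,k),\qquad k = (t^2+\vec x^{\,2})\,\partial_t + 2t\,\vec x\cdot\vec\partial .
\label{xiR}
\eeq
When the base exhausts the half-space $\vec n\cdot\vec x<c$, with $|\vec n|=1$, the field (\ref{xi}) tends to the boost $\xi_{\vec n,c} = 2\pi[(c-\vec n\cdot\vec x)\,\partial_t - t\,\vec n\cdot\vec\partial]$ of the corresponding wedge.

If $\Omega$ is cyclic and separating for a von Neumann algebra $\M$, with modular operator $\Delta$, we call $H(\M,\Omega) = -\log\Delta$ the {\it modular Hamiltonian}. A {\it conformal theory} assigns von Neumann algebras $\A(O)$ to the $G$-images of double cones in the Einstein cylinder. These include the double cones and wedges of Minkowski space-time. We assume that:\medskip

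a) the algebras are isotonous, local and covariant under a non-trivial positive-energy unitary representation $U(\exp sX) = e^{is\hat X}$ of $G$, where $\hat\partial_t$ is the energy;

b) there is an invariant unit vector $\Omega$, cyclic and separating for each $\A(O)$, with $H(\A(O),\Omega) = \hat\xi_O$;

c) on $\Omega^\perp$ the conformal Hamiltonian $L_0 = \frac12(\hat\partial_t+\hat k)$ satisfies $L_0\geq d_*>1$.\medskip

Property b) follows from the usual axioms (Theorem 2.3 of Ref.\cite{BGL}). Unitarity always gives $L_0\geq1$ on $\Omega^\perp$, and the lowest weight $1$ belongs to the free massless scalar \cite{Ma}. The electro-magnetic field satisfies a)-c) with $d_*=2$. So does the {\it even part} of the free massless scalar field \cite{HL}.
\medskip

Take two embeddings $z_0$, $z_1$. For a double cone $O$, its {\it base} $B_j(O)$ is the set of $\sigma$ with $z_j(\sigma)\in O$. Its {\it shadow} $S_j(O)$ is the set of $\sigma$ with $z_j(\sigma)$ in the causal future or past of $\overline O$. A unitary operator $V$ is an {\it evolution from $z_0$ to $z_1$ over the open set} $\U\subset\mathbb{R}^3$ if
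\beq
\begin{array}{ll}
V\A(O)V^*\subset\A(\tilde O)\quad & \mbox{whenever } S_0(O)\subset\U\cap B_1(\tilde O),\\
V^*\A(\tilde O)V\subset\A(O) & \mbox{whenever } S_1(\tilde O)\subset\U\cap B_0(O).
\end{array}
\label{ev}
\eeq
An observable in $O$ is a function of the Cauchy data in its shadow, and the data in the base of $\tilde O$ are observables in $\tilde O$. Therefore any unitary operator turning the data on $z_0$ into the data at the same $\sigma$ on $z_1$, as in Ref.\cite{TV2}, satisfies (\ref{ev}). This remains true if the data are also redefined point by point.
\bigskip

{\bf Theorem 1.} {\it Assume a)-c). Let $z_0$, $z_1$ be equally oriented embeddings with a unitary evolution over every ball of $\mathbb{R}^3$. Then for some function $\chi$
\beq
h^{(1)}_{rs} = e^{2\chi}\,h^{(0)}_{rs},\qquad K^{\circ(1)}_{rs} = e^{\chi}\,K^{\circ(0)}_{rs},
\label{main}
\eeq
and $z_1 = g\circ z_0$ for a conformal transformation $g$. If both surfaces stay at bounded distance from space-like hyper-planes, a unitary evolution exists if and only if $z_1 = a+s\Lambda z_0$, with $a$ constant, $s>0$ and $\Lambda$ a proper orthochronous Lorentz transformation.}
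\medskip

{\bf Theorem 2.} {\it Consider a theory satisfying a)-c), or the free Klein-Gordon field of mass $m\geq0$ in its Fock space. An admissible 3+1 splitting has a unitary evolution from $\Sigma_0$ to every $\Sigma_\tau$ if and only if}
\beq
z(\tau,\sigma) = a(\tau)+z(0,\sigma).
\label{frames}
\eeq

The idea of the proof is the following. A patch of 3-space contains about $\ell^{-3}$ cells of size $\ell$. If $V$ exists, the vacua of the two surfaces must agree to order $o(\ell)$ in some cell, as in Kakutani's theorem on product measures \cite{Ka}. A mismatch of $K^\circ$ would instead change the modular Hamiltonians in that cell at order $\ell$. To reach (\ref{main}) we fix a ball $\U$, an evolution $V$ over it, and a closed cube $Q\subset\U$.
\bigskip

We need two properties of modular Hamiltonians (see Ref.\cite{Ta} for the standard theory). The first is monotonicity. Put $F_s(u) = (1+e^{s-u})^{-1}$. If $\N\subset\M$ have a common cyclic and separating vector $\Omega$, then $\Delta_\M\leq\Delta_\N$ as forms. Hence
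\beq
F_s\big(H(\N,\Omega)\big)\leq F_s\big(H(\M,\Omega)\big)\qquad\mbox{for all real } s.
\label{mono}
\eeq
The second is stability under a change of the vector.\medskip

{\bf Lemma 1.} {\it Let $\Omega$, $\tilde\Omega$ be cyclic and separating unit vectors for $\M$, with $\|\tilde\Omega-\Omega\|\leq\beta$ and modular Hamiltonians $H$, $\tilde H$. If $a\in\M$, $a'\in\M'$ and $\|(a-a')\Omega\|\leq\rho$, then, with an absolute constant $C$,}
\beq
\|(e^{-it\tilde H}-e^{-itH})\,a\Omega\|\leq C\,(1+|t|)\,\big[(\|a\|+\|a'\|)\,\beta+\rho\big].
\label{stab}
\eeq

{\it Proof.} Let $D$ be the relative modular operator. The set $\M\Omega$ is a core for $D^{1/2}$, and $\|D^{1/2}x\Omega\| = \|x^*\tilde\Omega\|$. Therefore
$$
\la\Omega,D(1+D)^{-1}\Omega\ra = \inf_{x\in\M}\big(\|(1-x)\Omega\|^2+\|x^*\tilde\Omega\|^2\big).
$$
For $x=\frac12+y$ the bracket equals
$$
\tfrac12+{\rm Re}\,\big(\la\tilde\Omega,y\tilde\Omega\ra-\la\Omega,y\Omega\ra\big)+\|y\Omega\|^2+\|y^*\tilde\Omega\|^2 .
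$$
The difference of expectations has modulus at most $\beta(\|y\Omega\|+\|y^*\tilde\Omega\|)$. So the infimum is at least $\frac12(1-\beta^2)$. Since $\la\Omega,D\Omega\ra=1$, we get $\la\Omega,(1-D)^2(1+D)^{-1}\Omega\ra\leq2\beta^2$.

Now $|\lambda^{it}-1|^2\leq C(1+t^2)(1-\lambda)^2/(1+\lambda)$ for $\lambda>0$. Hence the Connes cocycle $u_t=D^{it}\Delta^{-it}\in\M$ obeys
$$
\|(u_t^*-1)\Omega\| = \|(u_t-1)\Omega\|\leq C(1+|t|)\,\beta .
$$
Write $x_t=\Delta^{it}x\Delta^{-it}$. Up to errors of the size allowed in (\ref{stab}) we have
$$
\tilde\Delta^{it}a\Omega\approx\tilde\Delta^{it}a\tilde\Omega = u_ta_tu_t^*\tilde\Omega\approx u_ta_t\Omega\approx u_ta'_t\Omega = a'_tu_t\Omega\approx a'_t\Omega\approx a_t\Omega .\qquad\square
$$

If $a$ is entire for the modular group, we can take $a'=J(a^*)_{-i/2}J$ and $\rho=0$, with $J$ the modular conjugation. Such vectors $a\Omega$ are dense. So $e^{it\tilde H}\to e^{itH}$ strongly when $\tilde\Omega\to\Omega$.
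\bigskip

Next we find a cell in which $V$ almost preserves the vacuum. Radii and centers refer to a fixed inertial frame.\medskip

{\bf Lemma 2.} {\it Let $1<\kappa<\min(d_*,3/2)$. For every small $\ell$ there are $\sigma_\ell\in Q$ and a unitary $w$ with the following properties. It commutes with the algebra of the double cone of radius $\ell$ centered at $z_0(\sigma_\ell)$, and $\|Vw^*\Omega-\Omega\|\leq C\ell^\kappa$.}\medskip

{\it Proof.} We start from a cluster bound (see Ref.\cite{FJ} for a chiral analogue). Take two double cones of radius $O(\ell)$, centered on a fixed compact part of a Cauchy surface, at proper distance $r$ with $r/\ell$ large. Let $y_1$, $y_2$ be self-adjoint elements of their algebras with zero vacuum expectation. Then
\beq
|\la y_2\Omega,y_1\Omega\ra|\leq C\,(\ell/r)^{2d_*}\,\|y_1\Omega\|\,\|y_2\Omega\| .
\label{cl}
\eeq
Indeed, a bounded boost makes the centers simultaneous. A conformal transformation then gives $y_1\in\A(O_1)$ and $y_2\in\A(O_R)'$, with $R\geq c\,r^2/\ell^2$. Let $\Delta_R$ be the modular operator of $O_R$. By Proposition 3.1 of Ref.\cite{BDL}, applied to the subgroup generated by $\partial_t$ and $k$, the closure of $\Delta_R^{1/4}\Delta_1^{-1/4}$ is $R^{-L_0}$ up to left and right multiplication by dilatations. So it has norm at most $R^{-d_*}$ on $\Omega^\perp$. Self-adjointness gives $\|\Delta_1^{1/4}y_1\Omega\|\leq\|y_1\Omega\|$ and $\|\Delta_R^{-1/4}y_2\Omega\|\leq\|y_2\Omega\|$. This proves (\ref{cl}).

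Take a cubic lattice of $n\sim\ell^{-3}$ points $\sigma_i\in Q$, with spacing a large fixed multiple of $\ell$. Let $\M_i$ be the algebra of the double cone of radius $\ell$ centered at $z_0(\sigma_i)$. By (\ref{ev}), $V\M_iV^*$ is localized in a double cone of radius $C\ell$ centered at $z_1(\sigma_i)$.

All the $\M_i$ lie in a fixed double cone algebra, whose commutant has $\Omega$ as a cyclic vector. So that commutant contains a unitary $w_0$, independent of $\ell$, such that $\Omega'=w_0V^*\Omega$ is not orthogonal to $\Omega$. Let $\omega$, $\omega'$ be the states given by $\Omega$, $\Omega'$, and put
$$
\beta_i=\sup\{\omega'(y)-\omega(y):\ y=y^*\in\M_i,\ \omega(y^2)+\omega'(y^2)\leq1\}.
$$
Choose $y_i$ in this set attaining at least $\beta_i/2$, and let $Y=n^{-1}\sum_iy_i$. Apply (\ref{cl}) to the $y_i$ and to the $Vy_iV^*$, after subtracting their means. The variance of $Y$ in both states is at most
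$$
C\,n^{-1}\sum_{j\in\mathbb{Z}^3,\ |j|\leq C/\ell}(1+|j|)^{-2d_*}\leq C\,\ell^{2\kappa}.
$$
Moreover
$$
\la\Omega,\Omega'\ra\,\big(\omega'(Y)-\omega(Y)\big)=\la\Omega,(\omega'(Y)-Y)\Omega'\ra+\la(Y-\omega(Y))\Omega,\Omega'\ra .
$$
Hence $n^{-1}\sum_i\beta_i\leq C\ell^\kappa$, and some $i$ has $\beta_i\leq C\ell^\kappa$. We put $\sigma_\ell=\sigma_i$.

We now use a formula of Alberti and Uhlmann (Secs. 1.2 and 2.1 of Ref.\cite{AU}):
$$
\sup_{w_1}|\la\Omega,w_1\Omega'\ra|=\inf_{\{e_j\}}\sum_j\sqrt{p_jp'_j},\qquad p_j=\omega(e_j),\quad p'_j=\omega'(e_j).
$$
Here $w_1$ runs over the unitaries of $\M_i'$, and $\{e_j\}$ over the finite partitions of unity into projections of $\M_i$. Testing $\beta_i$ with $y=\sum_je_j\,(p'_j-p_j)/(p'_j+p_j)$ gives $\sum_j(p'_j-p_j)^2/(p'_j+p_j)\leq\beta_i^2$. Therefore $\sum_j\sqrt{p_jp'_j}\geq1-\beta_i^2/2$. Take an almost optimal $w_1$ with a suitable phase, and put $w=w_1w_0$. $\square$
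\bigskip

Let us magnify this cell. Put $\ve=\ell/|\log\ell|$ and decrease $\kappa$ slightly, keeping $\kappa>1$. All limits are taken along a sequence $\ve\to0$ with $\sigma_\ell\to\sigma_*\in Q$. For $j=0,1$ let $g_j$ be composed of a translation, a bounded Lorentz transformation and a dilatation of order $1/\ve$. We choose it so that $g_jz_j$ sends $\sigma_\ell$ to the origin, with tangent plane $t=0$. Define
$$
W=U(g_1)\,Vw^*\,U(g_0)^*,\qquad\Omega_\ve=W\Omega,
$$
$$
\A_\ve(O)=W\A(O)W^*,\qquad U_\ve(g)=WU(g)W^*,\qquad\hat X_\ve=W\hat XW^* .
$$
From now on bases and shadows refer to the magnified embeddings. The magnified cell has radius tending to infinity. Therefore:\medskip

A) $\|\Omega_\ve-\Omega\|\leq C\ve^\kappa$;

B) $H(\A_\ve(O),\Omega_\ve)$ is the generator $\hat X_\ve$ with $X=\xi_O$, which we denote by $H^\ve_O$;

C) for double cones in any fixed bounded set and small $\ve$, the inclusion $S_0(O)\subset B_1(\tilde O)$ implies $\A_\ve(O)\subset\A(\tilde O)$, and $S_1(\tilde O)\subset B_0(O)$ implies $\A(\tilde O)\subset\A_\ve(O)$.\medskip

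By C), $\Omega_\ve$ is also cyclic and separating for $\A(O)$, and we write $\tilde H_O=H(\A(O),\Omega_\ve)$. The next lemma is in the spirit of the scaling and convergence arguments of Refs.\cite{Fr}.\medskip

{\bf Lemma 3.} {\it Let $O$ be a double cone or a wedge, and let $\xi\in\g$. Let $\N_j^\pm$ be algebras of the form $\A(\tilde O)$ or $\A(\tilde O)'$, with $\tilde O$ a double cone. Suppose that $H(\N_j^\pm,\Omega)=\hat X_j^\pm$ with $X_j^\pm\to\xi$. Suppose also that, for each $j$, $\N_j^-\subset\A_\ve(O)\subset\N_j^+$ for small $\ve$. Then $U_\ve(\exp s\xi_O)\to U(\exp s\xi)$ strongly.}\medskip

{\it Proof.} Put $E^\pm=F_0(H(\N_j^\pm,\Omega_\ve))$. By (\ref{mono}) we have $0\leq F_0(H^\ve_O)-E^-\leq E^+-E^-\leq1$. So for every vector $\Psi$
$$
\|(F_0(H^\ve_O)-E^-)\Psi\|^2\leq\la\Psi,(E^+-E^-)\Psi\ra .
$$
As $\ve\to0$, Lemma 1 gives $E^\pm\to F_0(\hat X_j^\pm)$ strongly. As $j\to\infty$, both limits tend strongly to $F_0(\hat\xi)$. Hence $F_0(H^\ve_O)\to F_0(\hat\xi)$ strongly. Every continuous function on $\mathbb{R}$ vanishing at infinity is a continuous function of $F_0$, so the resolvents converge. $\square$
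\bigskip

We can now prove the {\it first condition} in (\ref{main}). Both magnified surfaces tend to $t=0$. Along a subsequence, the map between them tends locally uniformly to an invertible linear map $T$. It sends the half-space $\vec n\cdot\vec x<c$ to $\vec n'\cdot\vec x<c/\nu$, where $\nu=|(T^{-1})^{\rm tr}\,\vec n|$ and $\vec n'=(T^{-1})^{\rm tr}\,\vec n/\nu$.

Let $O$ be the wedge on the first half-space. Take a ball with closure in the image half-space. Its inverse image under $T$ lies in a ball with closure in the first half-space. By C) the algebra $\A$ of its double cone is contained in $\A_\ve(O)$. In the same way, by locality, balls on the other side of the image plane give algebras commuting with $\A_\ve(O)$. Let the balls exhaust the two sides. Lemma 3 gives
\beq
U_\ve(\exp s\xi_{\vec n,c})\to U(\exp s\xi_{\vec n',c/\nu}).
\label{boost}
\eeq

The product $\exp(s\xi_{\vec n,c})\exp(-s\xi_{\vec n,0})$ is the translation by $c\,(\sinh2\pi s,\,(1-\cosh2\pi s)\,\vec n)$. Multiply it by the same product with $(c,s)$ replaced by $(-c,-s)$. The result is the time translation by $2c\sinh2\pi s$. So (\ref{boost}) implies
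$$
U_\ve(\exp s\,\partial_t)\to\exp(is\,\hat\partial_t/\nu)\qquad\mbox{for all } s.
$$
The left side does not involve $\vec n$. Also $\hat\partial_t\neq0$, because $U$ is non-trivial and $\g$ is simple. Hence $\nu$ is independent of $\vec n$, and $h^{(1)}$ is proportional to $h^{(0)}$ at $\sigma_*$. The cube $Q$ is arbitrary, so such points are dense. By continuity $h^{(1)}=e^{2\chi}h^{(0)}$ everywhere.
\bigskip

The {\it second condition} is an effect of order $\ve$. Let the dilatation in $g_0$ be exactly $1/\ve$. Adjust the rotation and the dilatation in $g_1$ so that the two magnified embeddings have the same differential at $\sigma_\ell$. Use the spatial part $\vec x$ of $g_0z_0$ as parameter. On bounded sets, along a subsequence,
\beq
g_0z_0=(\ve q_0(\vec x),\ \vec x)+o(\ve),\qquad g_1z_1=(\ve q_1(\vec x),\ \vec x+\ve\vec v(\vec x))+o(\ve).
\label{exp}
\eeq
Here $\vec v$ is homogeneous quadratic, while $q_0=\frac12K^{(0)}$ and $q_1=\frac12e^{-\chi}K^{(1)}$ are quadratic forms evaluated at $\sigma_*$. The two 3-metrics are conformal, so $\vec v$ is a conformal Killing field of $\mathbb{R}^3$. It extends to a special conformal field $v\in\g$ tangent to $t=0$. Replacing $g_1$ with $\exp(-\ve v)\,g_1$ preserves A)-C) and sets $\vec v=0$. We must show that $q=q_1-q_0$ is a multiple of $\vec x^{\,2}$.

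Now $T=1$. For a double cone $O$ based on a ball in $t=0$, apply Lemma 3 with slightly smaller and slightly larger concentric cones. It gives $U_\ve(\exp s\xi_O)\to U(\exp s\xi_O)$. These $\xi_O$ span $\partial_t$, $k$ and the boosts, which generate $\g$. So their one-parameter groups generate $G$, and
\beq
U_\ve(g)\to U(g)\quad\mbox{strongly, for all } g\in G .
\label{conv}
\eeq

Fix a unit vector $\vec e$ and a vector $\vec y\perp\vec e$ with $|\vec y|=\frac12$. Put $x_0=(0,\vec y)$ and $p=(1,\vec e)$. The linear functional
$$
\lambda(X)=p\cdot X(x_0),\qquad X\in\g ,
$$
gives the conformal charges of a ray of light through $x_0$. The following lemma transfers the monotonicity (\ref{mono}) to functionals close to $\lambda$, with an error $o(\ve)$.\medskip

{\bf Lemma 4.} {\it There is $\theta\in(0,1/6)$ with the following property. For every $\zeta>0$ there are linear functionals $\mu_\ve$, $\mu'_\ve$ on $\g$, converging to a common limit $\mu$ with $\|\mu-\lambda\|<\zeta$. Uniformly for double cones $O$, $\tilde O$ lying between $O_{1-\theta}$ and $O_{1+\theta}$, they satisfy}
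\beq
\begin{array}{ll}
\mu'_\ve(\xi_O)\leq\mu_\ve(\xi_{\tilde O})+o(\ve)\quad & \mbox{if } \A_\ve(O)\subset\A(\tilde O),\\
\mu'_\ve(\xi_O)\geq\mu_\ve(\xi_{\tilde O})-o(\ve) & \mbox{if } \A(\tilde O)\subset\A_\ve(O).
\end{array}
\label{ineq}
\eeq

{\it Proof.} Choose $t_0$ so large that $\alpha=(1+4t_0^2)^{-1}$ obeys $\kappa(1-\alpha)>1$. Put
$$
\beta=\ve^\kappa,\qquad\delta=\beta^{1-\alpha}=o(\ve),\qquad L=1/\delta .
$$
For $|t|\leq t_0$ the orbit of $x_0$ under $\exp t\xi_1$ is a compact subset of $O_1$. So there are $\theta$ and a small double cone $O^*\ni x_0$ such that $\exp(t\xi_{1+3\theta})\,O^*\subset O_{1-3\theta}$ for $|t|\leq t_0$. The constants below may depend on $\zeta$.\medskip

i) {\it A localized state close to the ray.} Smear local operators over a small neighborhood of the identity of $G$. Acting on $\Omega$ they give a dense set of smooth vectors. So there is a local $a_1$ such that $a_1\Omega$ is smooth and has non-zero mean 4-momentum $P$. After a rotation, a large boost along $\vec e$ and a normalization, $P$ is as close to $p$ as we like.

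Let $g$ be the map $x\mapsto x_0+rx$. Then $(g^{-1})_*X=r^{-1}X(x_0)+O(1)$ in $\g$ as $r\to0$. Hence for small $r$ the operator $a_0=\sqrt r\,U(g)a_1U(g)^*$ lies in $\A(O^*)$, and $X\mapsto\la a_0\Omega,\hat Xa_0\Omega\ra$ is within $\zeta/2$ of $\lambda$.\medskip

ii) {\it The same state created from outside.} Let $(a_0)_t$ be the modular evolution of $a_0$ for $(\A(O_{1+3\theta}),\Omega)$. Define $s$ by $1/(8s)=\alpha\log(1/\beta)$, and put
$$
b=(2\pi s)^{-1/2}\int_{|t|\leq t_0}e^{-t^2/2s}\,(a_0)_t\,dt\ \in\ \A(O_{1-3\theta}).
$$
The integral $b_\infty$ over the whole line is entire for the modular group, and
$$
\|b-b_\infty\|\leq2\,e^{-t_0^2/2s}\,\|a_0\|=2\,\delta\,\|a_0\| .
$$
Also $b_\infty\Omega=b'\Omega$, where $b'=J(b_\infty^*)_{-i/2}J\in\A(O_{1+3\theta})'$ has norm at most $e^{1/8s}\|a_0\|=\beta^{-\alpha}\|a_0\|$.

Fix a smooth bump function $f\geq0$ on $G$ with integral one and small support around the identity. Put
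$$
\Phi=\int f(g)\,U(g)\,b\Omega\,dg,\qquad\Phi_*=\int f(g)\,U(g)\,a_0\Omega\,dg,
$$
$$
\mu_\ve(X)=\la\Phi,\hat X\Phi\ra,\qquad\mu(X)=\la\Phi_*,\hat X\Phi_*\ra .
$$
Since $b\Omega\to a_0\Omega$, we have $\Phi\to\Phi_*$ and $\mu_\ve\to\mu$. If the support of $f$ is small enough, $\|\mu-\lambda\|<\zeta$.

For $X$ in a bounded set, $\hat X\Phi$ is obtained by differentiating $f$. Smear $b$ and $b'$ with $f$ or with its derivative. If the support is small enough, this shows that $\Phi$ and $\hat X\Phi$ are both of the form $a\Omega$, with
\beq
a\in\A(O_{1-2\theta}),\quad a'\in\A(O_{1+2\theta})',\quad\|a\|+\|a'\|\leq C\beta^{-\alpha},\quad\|(a-a')\Omega\|\leq C\delta .
\label{double}
\eeq

iii) {\it Cut-off modular Hamiltonians.} Define
$$
\varphi(u)=\int_{-L}^L\big(F_s(u)-\tfrac12\big)\,ds=\log\frac{\cosh\frac12(u+L)}{\cosh\frac12(u-L)},\qquad\psi(u)=\int_0^Ls\,F_s(u)\,ds .
$$
By (\ref{mono}), $\varphi(H)$ and $\psi(H)$ increase with the algebra. Since $F_s(-u)=1-F_{-s}(u)$, $\psi(-H)$ decreases. With $\bar u=\min(\max(u,0),L)$ one has the elementary bounds
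$$
|\varphi(u)|\leq\min(|u|,L),\qquad|\varphi(u)-u|\leq C\,\delta\,(1+u^2),\qquad\bar u^2/4\leq\psi(u)\leq\bar u^2+2 .
$$
Let $H$ be self-adjoint, and suppose that some $\Psi$ obeys $\|\Psi-\Phi\|\leq C\delta$ and $\|H\Psi\|\leq C$. Writing $\Phi=\Psi+(\Phi-\Psi)$ we get
\beq
\la\Phi,\min(H^2,L^2)\,\Phi\ra\leq C,\qquad\la\Phi,\varphi(H)\Phi\ra=\la\Psi,H\Psi\ra+O(\delta).
\label{cut}
\eeq

iv) {\it The algebras $\A(\tilde O)$ in the state $\Omega_\ve$.} Let $\tilde O$ lie between $O_{1-2\theta}$ and $O_{1+2\theta}$. Write $H=\hat\xi_{\tilde O}$ and $\tilde H=\tilde H_{\tilde O}$, and put $\Psi=(\tilde H-i)^{-1}(H-i)\Phi$.

By A) and (\ref{double}), Lemma 1 applies to the vector $(H-i)\Phi$, with right side $C(1+|t|)\,\delta$. Since $(H-i)^{-1}=i\int_0^\infty e^{-t}e^{-itH}dt$, and likewise for $\tilde H$, we get $\|\Psi-\Phi\|\leq C\delta$. Moreover $\tilde H\Psi=H\Phi+i(\Psi-\Phi)$. So (\ref{cut}) gives
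\beq
\la\Phi,\min(\tilde H_{\tilde O}^2,L^2)\,\Phi\ra\leq C,\qquad\la\Phi,\varphi(\tilde H_{\tilde O})\Phi\ra=\mu_\ve(\xi_{\tilde O})+O(\delta).
\label{one}
\eeq

v) {\it The algebras $\A_\ve(O)$.} Let $O$ lie between $O_{1-\theta}$ and $O_{1+\theta}$. By C), $\A(O_{1-2\theta})\subset\A_\ve(O)\subset\A(O_{1+2\theta})$. Bound $\psi(H^\ve_O)$ by using the larger algebra, and $\psi(-H^\ve_O)$ by using the smaller one. The first part of (\ref{one}) yields $\la\Phi,\min((H^\ve_O)^2,L^2)\,\Phi\ra\leq C$. Hence
$$
\|(U_\ve(\exp t\xi_O)-1)\Phi\|\leq C\,(|t|+\delta).
$$

These fields $\xi_O$ span $\g$. Indeed, they contain an open piece of an adjoint orbit, whose span is an ideal by analyticity. Choose a basis among them, and write $g$ as a product of the corresponding one-parameter groups. This gives $\|(U_\ve(g)-1)\Phi\|\leq C\delta$ for $g$ within distance $\delta$ of the identity.

Let $f_\delta\geq0$ be a bump function supported there, with integral one and first derivatives of $L^1$ norm $O(1/\delta)$. Put $\Psi_\ve=\int f_\delta(g)\,U_\ve(g)\Phi\,dg$. An invariant derivative of $f_\delta$ has zero integral, so in $\hat X_\ve\Psi_\ve$ we may replace $U_\ve(g)$ with $U_\ve(g)-1$. Therefore
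$$
\|\Psi_\ve-\Phi\|\leq C\delta,\qquad\|\hat X_\ve\Psi_\ve\|\leq C\,\|X\|\quad\mbox{for all } X\in\g .
$$
Define $\mu'_\ve(X)=\la\Psi_\ve,\hat X_\ve\Psi_\ve\ra$. By (\ref{cut}),
\beq
\la\Phi,\varphi(H^\ve_O)\Phi\ra=\mu'_\ve(\xi_O)+O(\delta).
\label{two}
\eeq

Both $H^\ve_O$ and $\tilde H_{\tilde O}$ refer to the same vector $\Omega_\ve$. So the monotonicity of $\varphi$, with (\ref{one}) and (\ref{two}), proves (\ref{ineq}).

It remains to find the limit of $\mu'_\ve$. We have $\Psi_\ve\to\Phi_*$ in norm, and $(\hat X_\ve-i)\Psi_\ve$ is bounded. By (\ref{conv}) the resolvents of $\hat X_\ve$ converge strongly to those of $\hat X$. So every weak limit point of $(\hat X_\ve-i)\Psi_\ve$ equals $(\hat X-i)\Phi_*$. Hence $\mu'_\ve\to\mu$. $\square$
\bigskip

What is left is geometrical optics. Sandwiching a deformed region is familiar from the study of the shape dependence of modular Hamiltonians \cite{FLPW}. Here we sandwich with exact double cones, which are tight along the ray.

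Move the tips of $O_R$ to $b=(R,\vec0)+\ve(b^0,\vec b)$ and $a=(-R,\vec0)+\ve(a^0,\vec a)$. Encode the displacement in the pair $f=(f_+,f_-)$ of affine functions on the unit sphere,
$$
f_+(\vec n)=b^0+\vec b\cdot\vec n,\qquad f_-(\vec n)=-a^0+\vec a\cdot\vec n .
$$
Call the new double cone $O_R(f)$. Its field is $\xi_R+\ve\,\eta_R(f)+O(\ve^2)$, with $\eta_R$ linear in $f$.

At $x_0$ and $\ve=0$ we have $(b-x_0)^2=(x_0-a)^2=R^2-\frac14$ and $p\cdot(b-x_0)=p\cdot(x_0-a)=R$. Differentiating (\ref{xi}) with respect to $b$, we find the contribution
$$
\frac{\pi}{2R^2}\Big[(R^2+\tfrac14)\,b^0+\big(2R\,\vec y-(R^2-\tfrac14)\,\vec e\,\big)\cdot\vec b\,\Big]
$$
to $\lambda(\eta_R(f))$. Time reflection gives the contribution of $a$. Altogether
\beq
\lambda(\eta_R(f))=\frac{\pi\,(R^2+\frac14)}{2R^2}\,\big[f_+(\vec n_+)+f_-(\vec n_-)\big],\qquad\vec n_\pm=\frac{2R\,\vec y\mp(R^2-\frac14)\,\vec e}{R^2+\frac14}.
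\label{ray}
\eeq
The $\vec n_\pm$ are unit vectors. So the ray feels each of $f_\pm$ in one direction only.

On the $j$-th surface (\ref{exp}), the past light cone of $b$ has radius $R+\ve[f_+(\vec n)-q_j(R\vec n)]+o(\ve)$ in the direction $\vec n$. The future light cone of $a$ has radius $R+\ve[f_-(\vec n)+q_j(R\vec n)]+o(\ve)$. The shadow is bounded by the larger of the two radii, and the base by the smaller. Suppose that on the whole sphere
\beq
f_\pm(\vec n)<\pm q_0(R\vec n),\qquad\tilde f_\pm(\vec n)>\pm q_1(R\vec n).
\label{sand}
\eeq
Then $S_0(O_R(f))\subset\{|\vec x|<R\}\subset B_1(O_R(\tilde f))$ for small $\ve$. For $|R-1|<\theta$, property C) and Lemma 4 give
\beq
\limsup_{\ve\to0}\ \ve^{-1}(\mu'_\ve-\mu_\ve)(\xi_R)\leq\mu\big(\eta_R(\tilde f-f)\big).
\label{sup}
\eeq
If all the inequalities in (\ref{sand}) are reversed, we get in the same way the reversed inequality for the lower limit.

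A smooth function on the sphere has an affine majorant touching it at any prescribed $\vec n_0$: add a large multiple of $1-\vec n\cdot\vec n_0$ to its first order Taylor polynomial. The same holds for minorants. So (\ref{sand}), and also its reverse, can be satisfied with the gaps in $f_\pm$ and $\tilde f_\pm$ as small as we like at $\vec n_\pm$. By (\ref{ray}), $\lambda(\eta_R(\tilde f-f))$ is then as close as we like to
\beq
I_R=\frac{\pi\,(R^2+\frac14)}{2R^2}\,\big[q(R\vec n_+)-q(R\vec n_-)\big]=-4\pi\,q(\vec y,\vec e)\,\frac{R\,(R^2-\frac14)}{R^2+\frac14},
\label{IR}
\eeq
where $q(\cdot,\cdot)$ is the symmetric bilinear form of $q$.

Take the three radii $R_\pm=\sqrt{1\pm\theta}$ and $R=1$, and a tolerance $\zeta'>0$. First choose the affine functions for these radii, and then choose $\zeta$ small in Lemma 4. By (\ref{sup}) and its reverse, for small $\ve$,
$$
\big|\ve^{-1}(\mu'_\ve-\mu_\ve)(\xi_R)-I_R\big|\leq\zeta'\qquad\mbox{for } R=R_-,\,1,\,R_+ .
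$$
By (\ref{xiR}), $R\,\xi_R$ is affine in $R^2$. Hence $R_+\xi_{R_+}+R_-\xi_{R_-}-2\,\xi_1=0$. The functional $\mu'_\ve-\mu_\ve$ is linear and $\zeta'$ is arbitrary, so
$$
R_+I_{R_+}+R_-I_{R_-}-2\,I_1=0 .
$$
But the function $u(u-\frac14)/(u+\frac14)$ is strictly convex for $u>0$. So (\ref{IR}) forces $q(\vec y,\vec e)=0$. This holds for every orthogonal pair $\vec y$, $\vec e$, and thus $q$ is a multiple of $\vec x^{\,2}$. This is the second condition in (\ref{main}) at $\sigma_*$. By density and continuity it holds everywhere.
\bigskip

We now integrate (\ref{main}). This is the conformal version of Bonnet's theorem, which goes back to Fialkow \cite{Fi}. We include the short proof for our signature.

On $\mathbb{R}^6$ use the form $\la(x,u,v),(x',u',v')\ra=-x\cdot x'+uv'+vu'$. Lift $z_0$ to the null vector $Z=(z_0,1,z_0^2/2)$, and $z_1$ to $Z=e^{-\chi}(z_1,1,z_1^2/2)$. In both cases $Z_r=\partial_rZ$ satisfies $\la Z_r,Z_s\ra=h_{rs}$, with $h=h^{(0)}$.

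The vector $E=(l,0,l\cdot z)$ has $\la E,E\ra=-1$ and is orthogonal to $Z$ and $Z_r$. Add to it the multiple of $Z$ which makes $\la\partial_rE,Z_s\ra$ trace-free. By (\ref{main}) this tensor is $K^\circ=K^{\circ(0)}$ for both lifts. Complete the frame with the null vector $Y$ orthogonal to $Z_r$ and $E$, with $\la Y,Z\ra=1$. Then, with $P_{rs}$ symmetric,
$$
\nabla_rZ_s=-P_{rs}Z-h_{rs}Y+K^\circ_{rs}E,\qquad\partial_rE=K^{\circ\,s}_r\,Z_s+A_rZ,\qquad\partial_rY=P_r{}^s\,Z_s+A_rE .
$$

Consider the integrability condition of the first equation. Its $E$ component gives $A_r=-\frac12\nabla^sK^\circ_{rs}$. Its tangential component expresses the Kulkarni-Nomizu product of $h$ and $P$ through the curvature of $h$ and $K^\circ$. In three dimensions this determines $P$. So the two frames solve the same linear system, and they differ by a constant $g\in O(4,2)$. Hence $z_1=g\circ z_0$.

Suppose that the surfaces stay at bounded distance from space-like hyper-planes. The closure of each one in the projective null cone adds only the point $[0,0,1]$, i.e. spatial infinity. So $g$ fixes this point, and it is a similarity $x\mapsto a+s\Lambda x$. It preserves the future normal and the orientation, so $\Lambda$ is proper and orthochronous. Conversely, for such a $g$ the operator $V=U(g)$ satisfies (\ref{ev}). Theorem 1 is proved. $\square$
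\bigskip

Let us prove Theorem 2. The frames (\ref{frames}) are implemented by the translations. For the converse assume first a)-c). Theorem 1 gives
$$
z(\tau,\sigma)=a(\tau)+M(\tau)\,z(0,\sigma),\qquad M=s\Lambda,\qquad M(0)=1 .
$$
The map $M(\tau)$ is determined by its action on one tangent space, so it is smooth in $\tau$. By condition 3) it preserves $l_\infty^\perp$, and $Ml_\infty=s\,l_\infty$.

Write $z(0,\sigma)=t(\sigma)\,l_\infty+y(\sigma)$. Here $t$ is bounded and $y$ covers the whole of $l_\infty^\perp$. The component of $\partial_\tau z$ along $l_\infty$ is bounded in $\sigma$. Its orthogonal component is $\dot My$ plus a constant. By condition 2), $\dot M=0$ on $l_\infty^\perp$. Hence $M=1$, which is (\ref{frames}).
\medskip

Now take the Klein-Gordon field. Let ${\cal R}_m(z,\U)$ be the von Neumann algebra generated, in the Fock space of mass $m$, by the Weyl operators of the Cauchy data on $z$ supported in the ball $\U$. We claim that identifying equal data extends to an isomorphism ${\cal R}_m(z,\U)\to{\cal R}_0(z,\U)$. For a hyper-plane this is the theorem of Eckmann and Fr\"ohlich \cite{EF}.

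In general take a hyper-plane $t=t_1$ above the closure of $z(\U)$. Let ${\cal V}$ be equal to $-m^2$ on the part of the causal future of $z(\U)$ with $t\leq t_1$, and zero elsewhere. With data supported in $z(\U)$, the equation $(\Box+m^2+{\cal V})\phi=0$ is massive before the surface, massless between the surface and $t=t_1$, and massive afterwards. So the claim follows from the flat case at $t=t_1$, if the scattering operator of ${\cal V}$ is unitarily implemented for mass $m>0$.

This holds for every bounded ${\cal V}$ of compact support, by the following standard argument. Put $\omega_p=(\vec p^{\,2}+m^2)^{1/2}$. The operator $\omega^{-1/2}{\cal V}(t)\,\omega^{-1/2}$ is bounded in the Schatten norm of order four, uniformly in $t$. This is the Kato-Seiler-Simon inequality \cite{Si}, since $\int\omega_p^{-4}\,d^3p<\infty$. So the terms of order at least two in the Dyson series have a Hilbert-Schmidt sum. The pair creation part of the first order term has squared Hilbert-Schmidt norm proportional to
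$$
\int\frac{d^3p\,d^3p'}{\omega_p\,\omega_{p'}}\,\big|\tilde{\cal V}(\omega_p+\omega_{p'},\vec p+\vec p\,')\big|^2\leq2\pi\int|\tilde{\cal V}(k)|^2\,d^4k<\infty ,
$$
because the two-particle phase space is at most $2\pi$. Shale's theorem \cite{Sh} proves the claim.

Therefore a unitary evolution of the Cauchy data for mass $m$ gives an isomorphism ${\cal R}_0(z_0,\U)\to{\cal R}_0(z_1,\U)$ which preserves the data. It commutes with $\phi\to-\phi$, so it restricts to the even parts. On the even subspace $\Omega$ is cyclic and separating for both of them, so the restriction is implemented by a unitary operator. This operator is an evolution over $\U$ for the even part of the massless field, which satisfies a)-c). The first part of the proof applies, and Theorem 2 follows. $\square$
\bigskip

Let us remark on the scope of these results.\medskip

a) The 3-space in (\ref{frames}) may be curved and the observer may be accelerated. However the shape of the 3-space cannot change, and the 3-coordinates cannot rotate, not even differentially. In particular the rotating frames in which Ref.\cite{AL} quantizes particles do not allow a unitary evolution of the electro-magnetic field.

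b) The obstruction is local, since (\ref{main}) on a ball was derived from an evolution over that ball alone. Therefore it cannot be removed by changing the conditions at spatial infinity.

c) For interacting conformal theories the theorems take the axioms a)-c) as hypotheses, and we do not construct such a theory. Interacting theories with a mass scale, like full quantum electrodynamics, and the massive Dirac field are not covered.\medskip

Finally, in every admissible frame other than (\ref{frames}), the photons of relativistic atomic physics have no Schr\"odinger picture with fixed canonical operators on the Fock space. The classical gauge equivalence of the clock synchronization conventions must then be realized by letting the representation of the Cauchy data change with the 3-space, as in Refs.\cite{TV2,AA}.

\end{document}
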